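\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\NE}{\mathcal{N}}

\title{\textbf{Property Testing of ReLU Networks on a Single Input}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj and Sohler proved that one can test whether a ReLU network computes a given \emph{near constant function} by reading a number of weights that is independent of the size of the network. We give a short proof of this theorem in its general form, with multiple hidden layers and multiple outputs. The point is that, under the hypotheses of the theorem, a network that is far from the target function always fails on the same input, the \emph{all-ones vector}. The tester therefore evaluates a random subnetwork once. Its analysis consists of two lemmas and uses no tool other than Hoeffding's inequality.

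For a constant number $\ell$ of hidden layers, the proof also lowers the query complexity from $\widetilde O(\eps^{-(8\ell^2+1)})$ to $\widetilde O(\eps^{-4\ell})$, and the running time from exponential to polynomial in $1/\eps$.
\end{abstract}

\section{Introduction}

A \emph{property tester} \cite{RS96,GGR98} reads a small part of a large object and distinguishes objects that have a property from those that are \emph{far} from having it. Czumaj and Sohler \cite{CS25} brought this question to networks that compute. Their tester has oracle access to the \emph{weights} of a network. The network is \emph{$(\eps,\delta)$-far} from a function if it errs on more than a $\delta$-fraction of the inputs even after an $\eps$-fraction of the weights in each layer has been changed.

\paragraph{Testing near constant functions.}
The main positive result of \cite{CS25} concerns feedforward ReLU networks and functions that are constant on all non-zero inputs. It says that each such function can be tested with a number of queries independent of the size of the network. Its general form, for multiple hidden layers and multiple outputs, is \cite[Theorem~8]{CS25}.\footnote{All numbered references and all comparisons are to the full arXiv version of December 2025.}

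\paragraph{Our motivation.}
The proof in \cite[Sections~12--13]{CS25}, the only one we know of, treats a single output first. It shows that a far network is badly wrong on \emph{some} input. As this input is unknown, the tester tries all inputs of a sampled subnetwork, and a separate concentration argument is needed to rule out false alarms. A further reduction then passes from many outputs to one. We show that the input can be named in advance, and that the search, its analysis, and the reduction can all be dropped.

\subsection{Overview of our results}

Our contribution is a \emph{short proof of \cite[Theorem~8]{CS25}}, under weaker hypotheses and with fewer queries (Theorem~\ref{thm:main} and Corollary~\ref{cor:CS}). It covers the single-output version \cite[Theorem~7]{CS25} as well.

For one hidden layer, \cite[Theorems~1 and~6]{CS25} allow a smaller $\delta$ than the general theorem does. For completeness, we derive these two results from the same sampling lemma (Theorem~\ref{thm:shallow}). In that range we keep the exhaustive search of \cite{CS25}.

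\subsection{Related work}

\paragraph{Property testing.}
We take several ideas from \cite{CS25}: sampling nodes in every layer, rejecting only beyond a margin, and repairing a network by rewiring an $\eps/2$-fraction of each hidden layer, chosen by averaging, while overwriting a few outputs (Lemma~12.9 and Theorem~16 there). Our Lemma~\ref{lem:sampling} is a version of their Lemma~12.5, with a direct induction in place of a telescoping sum over hybrid networks. The new step is to treat a random input as one more sampled layer. Its closest antecedent is \cite[Theorem~3]{CS25}, which uses concentration over random inputs to show that every network with one hidden layer and one output is close to the $0$-function or to the OR-function.

\paragraph{Neural networks.}
Propagating Hoeffding bounds through Lipschitz layers is a standard method in the analysis of graph neural networks, see, e.g., \cite{SYK19,KBV20,MLLK22}, and we claim no novelty for it. Insensitivity to the removal of hidden nodes is known as \emph{dropout stability} \cite{KWL19,SM20}. Rauchwerger, Jegelka, and Levie \cite{RJL26} compress networks with bounded weights to bounded size by means of the weak regularity lemma.

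\section{Property testing model}
\label{sec:model}

The following definitions are those of \cite{CS25}. We write $z^+ := \max\{z,0\}$ for the ReLU function.

\begin{definition}[\textbf{ReLU network}]
A ReLU network $\NE$ with $\ell \ge 1$ hidden layers has node sets $V_0,\dots,V_{\ell+1}$ of sizes $m_0,\dots,m_{\ell+1}$, with $n := m_0$ input nodes and $r := m_{\ell+1}$ output nodes. The edge from $u \in V_k$ to $v \in V_{k+1}$ has weight $w_{vu} \in [-1,1]$, and these weights form a matrix $W_k$. On input $x \in \{0,1\}^n$ the nodes have the values
\[
  f_u(x) := x_u \quad (u \in V_0), \qquad
  f_v(x) := \sum_{u \in V_k} w_{vu}\, f_u(x)^+ \quad (v \in V_{k+1}) \enspace.
\]
Output node $j$ returns $1$ if $f_j(x) > 0$, and $0$ otherwise.
\end{definition}

\begin{definition}[\textbf{Being far from a near constant function}]
For $\bb \in \{0,1\}^r$, the \textbf{near constant function $\bb$} maps $\bzero$ to $\bzero$ and all other inputs to $\bb$. A network is \textbf{$(\eps,\delta)$-close} to computing it if changing at most $\eps m_k m_{k+1}$ entries of each $W_k$ can produce a ReLU network that disagrees with it on at most a $\delta$-fraction of $\{0,1\}^n$. Otherwise the network is \textbf{$(\eps,\delta)$-far}.
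\end{definition}

For $r=1$, the two near constant functions are the $0$-function and the OR-function. No network is far if $\delta \ge 1$, so we assume $\delta<1$ throughout.

A \emph{tester for $\bb$ with error $\lambda$} knows the layer sizes and queries individual weights. It must accept every network that computes the near constant function $\bb$, and reject every $(\eps,\delta)$-far network, each with probability at least $1-\lambda$. To treat both kinds of output bits together, let $\sigma_j := 2b_j - 1$. Then
\begin{equation}
\label{eq:sign}
  \sigma_j f_j(x) > 0 \;\Longrightarrow\; \text{output $j$ returns $b_j$ on $x$} \;\Longrightarrow\; \sigma_j f_j(x) \ge 0 \enspace.
\end{equation}

\section{Technical overview}

\subsection{Multiple hidden layers and multiple outputs}

We state the result with a single hypothesis that relates $\delta$ to the layer sizes.

\begin{theorem}
\label{thm:main}
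Let $\ell \ge 1$, $0 < \eps,\lambda < \frac12$, and $K := 72(\ell+1)^2(2/\eps)^{2\ell}$. Suppose that
\begin{equation}
\label{eq:delta}
  \delta \;\ge\; 3\sum_{k=0}^{\ell} m_{k+1}\, e^{-m_k/K} \enspace.
\end{equation}
Then every $\bb \in \{0,1\}^r$ has a tester with error $\lambda$ that uses $O(\ell K^2 \ln^2(K/\lambda))$ queries and arithmetic operations. For constant $\ell$ this is $O(\eps^{-4\ell}\ln^2(1/\eps\lambda))$.
\end{theorem}

The idea is as follows. After normalization, each node computes an \emph{average} of bounded terms over the previous layer. Hence the outputs on the all-ones input $\bone$ hardly change when every layer is replaced by a random subset. We use this fact twice. With small subsets, it lets the tester estimate the outputs on $\bone$. With large subsets, it describes what a repaired network does on almost all inputs, because \emph{running a network on $x$ is the same as deleting the input nodes outside the support of $x$ and running it on $\bone$}. Thus a network that is nearly right on $\bone$ can be made right on almost all inputs.

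Theorem~8 of \cite{CS25} asserts the bound $\Theta(\eps^{-(8\ell^2+1)}\ln^4(1/\eps\lambda))$ under the hypotheses of the next corollary and some further restrictions on $r$, $\lambda$, and $\eps$, which we do not need.

\begin{corollary}
\label{cor:CS}
Let $\ell$ be constant, $0 < \eps,\lambda < \frac12$, $0 < \xi < \frac{1}{\ell+1}$, $c \ge 144(\ell+1)^2$, and $M := m_1 \cdots m_\ell$. Suppose that $m_k \ge c\,(2/\eps)^{2\ell^2}\ln(M/\xi)$ for $0 \le k \le \ell$, and that $\delta \ge 2r(\xi + e^{-n/16})$. Then every $\bb \in \{0,1\}^r$ has a tester with error $\lambda$ and $O(\eps^{-4\ell}\ln^2(1/\eps\lambda))$ queries.
\end{corollary}

\begin{proof}
We have $m_k \ge 2K\ln(M/\xi)$, and in particular $M \ge 2$. Since $m_{k+1} \le rM$, the right side of \eqref{eq:delta} is at most $3(\ell+1)\,rM\,(\xi/M)^2 \le 3r\xi/M \le \delta$.
\end{proof}

\begin{remark}\rm
Theorem~7 of \cite{CS25} follows in the same way. There $r=1$ and $m_0 = \dots = m_\ell = n$, with $n \ge 171(\ell+1)^2(2/\eps)^{2\ell}\ln(2n^\ell/\delta) \ge 2K\ln(2n/\delta)$. So the right side of \eqref{eq:delta} is at most $3(\ell+1)\,n\,(\delta/2n)^2 \le \delta$.
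\end{remark}

\subsection{One hidden layer and smaller $\delta$}

At $\delta = e^{-n/16}$ the input $\bone$ no longer suffices: the network of \cite[Section~6]{CS25} is far from the $0$-function, yet it returns $0$ on $\bone$. The following supplement covers this range.

\begin{theorem}
\label{thm:shallow}
Let $\ell = 1$, $m := m_1$, $0 < \eps,\lambda < \frac12$, and $\delta \ge e^{-n/8}$. Every $\bb \in \{0,1\}^r$ has a tester with error $\lambda$ and
\begin{enumerate}[(a)]
\item $O(\eps^{-6}\ln^2(1/\eps\lambda))$ queries, if $r = 1$ and $m \ge 1/\eps$;
\item $O(\eps^{-12}\ln^2(1/\eps\lambda))$ queries, if $r$ is arbitrary and $m \ge 256\,\eps^{-2}\ln(4/\eps)$.
\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorem~1]{CS25}. Part (b) contains \cite[Theorem~6]{CS25}, which has $\eps^{-13}$ in place of $\eps^{-12}$ and assumes $\delta \ge (r+1)e^{-n/16}$ and $\eps > c\sqrt{\ln(2m)/m}$ for a large constant $c$. For $c \ge 16$, the latter assumption gives $2m \ge 4/\eps$ and hence our condition on $m$.

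\section{Organization of the rest of the paper}

Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{sec:shallow}, which is not needed for the main result, proves Theorem~\ref{thm:shallow}. Appendix~\ref{app:bounds} states the standard tail bounds that we use.

\section{\emph{Multiple layers and outputs}: Testing on a single input}
\label{sec:main}

For a tuple $S = (S_0,\dots,S_\ell)$ of non-empty sets $S_k \subseteq V_k$, define the \emph{normalized values}
\[
  F^S_u(x) := x_u \quad (u \in V_0), \qquad
  F^S_v(x) := \frac{1}{|S_k|}\sum_{u \in S_k} w_{vu}\, F^S_u(x)^+ \quad (v \in V_{k+1}) \enspace.
\]
They all lie in $[-1,1]$. We omit $S$ when $S_k = V_k$ for all $k$. Since positive factors commute with ReLU, $F_j(x) = f_j(x)/(m_0 \cdots m_\ell)$ for every output $j$. Let
\[
  \gamma := \tfrac13 (\eps/2)^\ell, \qquad \eta := \frac{\gamma}{\ell+1}, \qquad K = \frac{8}{\eta^2}, \qquad s := \lceil K\ln(K/\lambda)\rceil \enspace,
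\]
where $K$ is the same number as in Theorem~\ref{thm:main}.

\begin{algorithm}[htbp]
\DontPrintSemicolon
\caption{\textsc{AllOnesTester}$(\eps,\lambda,\bb)$}
For $k = 0,\dots,\ell+1$, independently choose a uniform set $S_k \subseteq V_k$ of size $\min\{s,m_k\}$.\;
Query the edges between the chosen nodes and compute $F^S_j(\bone)$ for all $j \in S_{\ell+1}$.\;
\textbf{Reject} if $\sigma_j F^S_j(\bone) < -\gamma$ for some $j \in S_{\ell+1}$; otherwise \textbf{accept}.\;
\end{algorithm}

\subsection{Concentration in a random subnetwork}

\begin{lemma}
\label{lem:sampling}
Fix a network, an input $x$, any $\eta > 0$, and a set $S_{\ell+1}$ of $s_{\ell+1}$ outputs. For $0 \le k \le \ell$, let $S_k \subseteq V_k$ be independent uniform subsets of given sizes $s_k \ge 1$. Then $|F^S_j(x) - F_j(x)| \le (\ell+1)\eta$ for all $j \in S_{\ell+1}$, except with probability at most
\[
  2\sum_{0 \le k \le \ell \,:\, s_k < m_k} s_{k+1}\, e^{-\eta^2 s_k/2} \enspace.
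\]
\end{lemma}

\begin{proof}
We suppress the argument $x$. For $v \in V_{k+1}$, let
\[
  D_v := \frac{1}{s_k}\sum_{u \in S_k} w_{vu} F_u^+ \;-\; F_v \enspace.
\]
The numbers $w_{vu}F_u^+$, $u \in V_k$, are fixed, lie in $[-1,1]$, and have mean $F_v$. So $D_v = 0$ if $s_k = m_k$, and otherwise $\Pr[|D_v| > \eta] \le 2e^{-\eta^2 s_k/2}$ by Hoeffding's inequality (Lemma~\ref{lem:tails}(i)). As $D_v$ depends only on $S_k$, we may condition on $S_{k+1}$ and take a union bound over $v \in S_{k+1}$. Summing over $k$, we find that, except with the stated probability, $|D_v| \le \eta$ for all $v \in S_1 \cup \dots \cup S_{\ell+1}$.

In that event, since ReLU is $1$-Lipschitz, every $v \in S_{k+1}$ satisfies
\[
  |F^S_v - F_v| \;\le\; \frac{1}{s_k}\sum_{u \in S_k} |w_{vu}| \cdot \bigl|(F^S_u)^+ - F_u^+\bigr| + |D_v|
  \;\le\; \max_{u \in S_k}|F^S_u - F_u| + \eta \enspace.
\]
The error is $0$ on $S_0$, and so it is at most $(\ell+1)\eta$ on $S_{\ell+1}$.
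\end{proof}

\subsection{If $(\eps,\delta)$-far then many outputs fail on the all-ones input}

Call an output $j$ \emph{bad} if $\sigma_j F_j(\bone) < -2\gamma$.

\begin{lemma}
\label{lem:ones}
Assume \eqref{eq:delta}. If at most $\eps r/2$ outputs are bad, then $\NE$ is $(\eps,\delta)$-close to computing the near constant function $\bb$.
\end{lemma}

\begin{proof}
For $1 \le k \le \ell$, independently choose a uniform set $B_k \subseteq V_k$ of size $\lfloor \eps m_k/2\rfloor$, and let $S_k := V_k \setminus B_k$. By \eqref{eq:delta} and $\delta<1$ we have $m_k > K \ge 8/\eps^2$, so $|B_k| \ge 2/\eps$ and $|B_k| > \frac{\eps}{2}m_k - 1 \ge \frac{\eps}{2}|S_k|$. Therefore
\begin{equation}
\label{eq:ratio}
  \prod_{k=1}^{\ell} |B_k| \;>\; 3\gamma \prod_{k=1}^{\ell} |S_k| \enspace.
\end{equation}

\emph{The modified network.}
First give weight $0$ to every edge incident to a set $B_k$ or to a bad output. Then give weight $1$ to all edges from $V_0$ to $B_1$ and from $B_k$ to $B_{k+1}$, $1 \le k < \ell$, and weight $\sigma_j$ to all edges from $B_\ell$ to $j$, for every output $j$. In each matrix, the changed entries are covered by at most an $\eps/2$-fraction of the rows together with at most an $\eps/2$-fraction of the columns. So at most an $\eps$-fraction of the entries changes. Call the new network $\NE'$ and its values $f'$.

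\emph{Its outputs.}
Let $x \ne \bzero$, and \emph{let $S_0$ be the support of $x$}. The hidden nodes of $\NE'$ form two parallel networks, one on the sets $B_k$ and one, with the original weights, on the sets $S_k$. Hence, if $j$ is not bad,
\[
  \sigma_j f'_j(x) \;=\; |S_0|\prod_{k=1}^{\ell}|B_k| \;+\; \sigma_j F^S_j(\bone)\cdot|S_0|\prod_{k=1}^{\ell}|S_k| \enspace.
\]
By \eqref{eq:ratio}, this is positive when $\sigma_j F^S_j(\bone) \ge -3\gamma$. If $j$ is bad, then only the first term is present, and it is positive. By \eqref{eq:sign}, $\NE'$ thus returns $\bb$ on $x$ whenever
\begin{equation}
\label{eq:good}
  |F^S_j(\bone) - F_j(\bone)| \le \gamma \quad\text{for all outputs } j \enspace.
\end{equation}

\emph{A random input.}
Let $x$ be uniform and independent of the sets $B_k$. By Lemma~\ref{lem:tails}(ii), $\Pr[|S_0| \le n/4] \le e^{-n/8} \le m_1e^{-m_0/K}$. Conditioned on any larger value of $|S_0|$, the sets $S_0,\dots,S_\ell$ are independent uniform subsets of fixed sizes $s_k \ge m_k/4$. By Lemma~\ref{lem:sampling} for the input $\bone$ and the set of all outputs, \eqref{eq:good} then fails with probability at most $2\sum_k m_{k+1}e^{-m_k/K}$. Altogether, by \eqref{eq:delta}, $\NE'$ errs on $x$ with probability at most $\delta$. So for some choice of $B_1,\dots,B_\ell$ it errs on at most a $\delta$-fraction of the inputs.
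\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

\textsc{AllOnesTester} reads at most $(\ell+1)s^2$ weights and makes one forward pass through them. By Lemma~\ref{lem:sampling}, all its estimates $F^S_j(\bone)$ are within $\gamma$ of $F_j(\bone)$, except with probability at most
\[
  2(\ell+1)\,s\,e^{-4s/K} \;\le\; K^2 e^{-3s/K} \;\le\; K^2(\lambda/K)^3 \;\le\; \lambda/2 \enspace,
\]
where we used $2(\ell+1) \le K$ and $s \le Ke^{s/K}$.

If $\NE$ computes the near constant function $\bb$, then $\sigma_jF_j(\bone) \ge 0$ for all $j$ by \eqref{eq:sign}, so accurate estimates make the tester accept. If $\NE$ is $(\eps,\delta)$-far, then more than $\eps r/2$ outputs are bad by Lemma~\ref{lem:ones}. The set $S_{\ell+1}$ misses all of them with probability at most $e^{-\eps s/2} \le e^{-s/K} \le \lambda/2$, and an accurate estimate at a bad output makes the tester reject. \qed

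\section{\emph{One hidden layer}: Testing with smaller $\delta$}
\label{sec:shallow}

Here we prove Theorem~\ref{thm:shallow}, using the constructions of \cite[Sections~5 and~11]{CS25}. Let $\gamma := \eps/16$ in case~(a) and $\gamma := \eps^2/512$ in case~(b). Define $\eta$, $K$, and $s$ from this $\gamma$ as in Section~\ref{sec:main}, with $\ell=1$, and let $t := \lceil Ks\rceil$.

We change the tester in two places. It samples $\min\{t,m\}$ hidden nodes, and it rejects if $\sigma_jF^S_j(x) < -\gamma$ for some $j \in S_2$ and \emph{some input $x$}. Only the bits of $x$ in $S_0$ matter here. The tester makes at most $2st = O(\gamma^{-6}\ln^2(1/\gamma\lambda))$ queries, as required. In this section, an output $j$ is \emph{bad} if $\sigma_jF_j(x) < -2\gamma$ for some input $x$.

\subsection{If $(\eps,\delta)$-far then many outputs fail on some input}

\begin{lemma}
\label{lem:shallow}
Under the hypotheses of Theorem~\ref{thm:shallow}, if at most $\eps r/4$ outputs are bad, then $\NE$ is $(\eps,\delta)$-close to computing the near constant function $\bb$.
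\end{lemma}

\begin{proof}
Let $P_j := \{v \in V_1 : \sigma_j w_{jv} < 0\}$. For a non-empty set $B \subseteq V_1$, give weight $1$ to all edges into $B$, and weight $\sigma_j$ to all edges from $B$ to $j$, for every output $j$. A node $v \in B$ now contributes $\|x\|_1$ to $\sigma_jf_j(x)$. Before, it contributed at most $\|x\|_1$, and at most $0$ if $v \in P_j$. So if $j$ is not bad and $|B \cap P_j| \ge 8\gamma m$, then the new value of $\sigma_jf_j(x)$ is at least $8\gamma m\|x\|_1 - 2\gamma mn$. For every other output $j$, also give weight $0$ to the edges from $P_j \setminus B$ to $j$, which makes the new value at least $|B|\cdot\|x\|_1$. The new network returns $\bb$ whenever $\|x\|_1 > n/4$, and hence on all but an $e^{-n/8}$-fraction of the inputs. It remains to choose $B$ so that few weights change.

(a) The only output $j$ is not bad. Take $B$ of size $\lfloor\eps m\rfloor \ge 8\gamma m$ with $B \subseteq P_j$ or $B \supseteq P_j$. In both cases only edges incident to $B$ change.

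(b) Take a uniform set $B$ of size $\lfloor\eps m/4\rfloor \ge \eps m/8$. If $|P_j| > \eps m/4$, then $|B \cap P_j|$ has mean at least $\eps^2m/32 = 16\gamma m$. By Lemma~\ref{lem:tails}(iii), it is below $8\gamma m$ with probability at most $e^{-\eps^2m/256} \le \eps/4$. Fix $B$ for which this happens to at most $\eps r/4$ of the outputs with $|P_j| > \eps m/4$. A changed edge of $W_1$ then enters one of these exceptional outputs, enters a bad output, leaves $B$, or goes from $P_j$ to an output $j$ with $|P_j| \le \eps m/4$. There are at most $\eps mr/4$ edges of each kind. In $W_0$, only the edges into $B$ change.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:shallow}}

Suppose that $\NE$ is $(\eps,\delta)$-far. By Lemma~\ref{lem:shallow}, $S_2$ contains a bad output $j$, except with probability at most $e^{-\eps s/4} \le \lambda/K$. Fix $j$ and an input $x$ with $\sigma_jF_j(x) < -2\gamma$. By Lemma~\ref{lem:sampling} and $t \le 2K^2e^{s/K}$, we have $\sigma_jF^S_j(x) < -\gamma$, except with probability at most $2te^{-4s/K} + 2e^{-4s} \le 6\lambda/K$. So the tester rejects with probability at least $1-7\lambda/K \ge 1-\lambda$.

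Suppose that $\NE$ computes the near constant function $\bb$. Fix $S_0$ and $S_2$, and delete the input nodes outside $S_0$. This amounts to setting their bits to $0$, so by \eqref{eq:sign} the remaining network has $\sigma_jf_j(x) \ge 0$ for all $j$ and for each of its at most $2^s$ inputs $x$. Apply Lemma~\ref{lem:sampling} to this network, whose input layer is sampled in full. A union bound over $x$ shows that the tester rejects with probability at most $2^s\cdot 2se^{-4s} \le e^{-s} \le \lambda$. \qed

\section{Conclusions}

If $\bb$ is the output of $\NE$ on $\bone$, then no output is bad in the sense of Section~\ref{sec:main}. So Lemma~\ref{lem:ones} shows that, under \eqref{eq:delta}, \emph{every ReLU network is $(\eps,\delta)$-close to computing the near constant function given by its own output on $\bone$}. Testability follows because the same repair tolerates small errors in the output values and a few wrong outputs. We leave two questions open.
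\begin{itemize}
\item Must the exponent of $1/\eps$ in Theorem~\ref{thm:main} grow linearly with $\ell$?
\item For how small a $\delta$ is there a tester whose running time is polynomial in $1/\eps$?
\end{itemize}

\appendix

\section{Concentration bounds}
\label{app:bounds}

Parts (i) and (ii) below are cases of Hoeffding's inequality \cite[Theorems~2 and~4]{Hoe63}. Part (iii) is the Chernoff bound for the hypergeometric distribution \cite[Theorems~2.1 and~2.10]{JLR00}, which is used only for Theorem~\ref{thm:shallow}(b).

\begin{lemma}
\label{lem:tails}
Let $S$ be a uniform subset of size $s \ge 1$ of a finite set $V$.
\begin{enumerate}[(i)]
\item If the numbers $a_u \in [-1,1]$, $u \in V$, have mean $\mu$, then for every $\eta > 0$,
\[
  \Pr\Bigl[\,\Bigl|\frac1s\sum_{u \in S}a_u - \mu\Bigr| > \eta\Bigr] \le 2e^{-\eta^2s/2} \enspace.
\]
\item If $x$ is uniform in $\{0,1\}^n$, then $\Pr[\|x\|_1 \le n/4] \le e^{-n/8}$.
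\item If $P \subseteq V$ and $\mu := s|P|/|V|$, then $\Pr[|S \cap P| \le \mu/2] \le e^{-\mu/8}$.
\end{enumerate}
\end{lemma}

\end{document}
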